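\documentclass{article}
\usepackage{amsmath}
\newcommand{\vv}{{\bf v}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Asymmetric time correlations in nonlinear shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time asymmetry of the cross-correlation between normal and downstream
velocity is usually explained with linearized equations. We prove it,
without closure, for nonlinear Navier--Stokes flows with no downstream
variation. In a randomly stirred flow with friction, the ratio of the
Lagrangian correlations at positive and negative lags initially grows
linearly. Its slope is fixed by the Reynolds stresses and stays bounded
away from zero as the Reynolds number diverges. For fluctuating vortices
of arbitrary strength we obtain the Eulerian asymmetry at all lags. There
the linear law is a sharp upper bound, and the true ratio saturates.
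\end{abstract}

Streaks in shear flows arise when downstream vortices carry fluid across
the mean profile (Landahl 1980). This lift-up is the slow stage of the
regeneration cycle (Hamilton et al 1995, Waleffe 1997), and its delay
should be visible in the correlation $C(t)=\av{v(0)u(t)}$ between the
normal velocity $v$ and the downstream fluctuation $u$. For one vortex and
one streak with a common decay rate $\lambda$, and with the nonlinear
terms replaced by white noise, Eckhardt and Pandit (2003) obtained
\begin{equation}
Q(t)=C(t)/C(-t)=1+2\lambda t ,\qquad t>0 . \label{lin}
\end{equation}
Eckhardt, Jachens and Schumacher (2003), who write the slope as $\lambda$,
found such a linear ratio at short lags in a simulation. An asymmetry also
appears along particle paths (Pope 2002), in a nine-mode model and in
boundary layers (Jachens et al 2006), and in homogeneous shear turbulence
(Wang et al 2026). To our knowledge, all evidence beyond the linear theory
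is numerical or experimental. Our purpose is to derive the asymmetry with
the nonlinear terms retained, and to find out how much of (\ref{lin})
survives.

Like Eckhardt and Pandit, we consider velocity fields $(Sy+u,v,w)$ that do
not depend on $x$, and we take $S>0$. With $\vv=(v,w)$ the full equations
are
\begin{align}
\partial_t\vv+\vv\cdot\nabla\vv&=-\nabla p+\nu\Delta\vv-\alpha\vv+{\bf f},
\qquad \nabla\cdot\vv=0, \label{cross}\\
\partial_t u+\vv\cdot\nabla u&=-Sv+\nu\Delta u-\alpha u , \label{streak}
\end{align}
where $\alpha\ge0$ is a friction acting on deviations from the laminar
flow. An independent force of zero mean in (\ref{streak}) would not change
$C$ and is omitted. We treat a general stirred flow first (Result A) and
single vortices afterwards (Results B and C).

Let the cross-section be a periodic cell and let $\alpha>0$. The force is
solenoidal, Gaussian, white in time and statistically homogeneous. It acts
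on any finite set of nonzero wave vectors, with any strength. At a point,
its normal component has covariance $\epsilon\,\delta(t-t')$ with
$\epsilon>0$, and its curl has covariance $\eta\,\delta(t-t')$. For each
$\nu>0$ stationary solutions of (\ref{cross}) exist, and all their Sobolev
norms have finite moments (Kuksin and Shirikyan 2012; friction only
improves the estimates). Each of them determines a stationary solution of
(\ref{streak}).

We follow fluid particles that are released uniformly, and write
$v(t)$, $u(t)$ for the values along a path. These processes are stationary
because the flow preserves area. Brackets denote the average over
realizations and positions, $\|F\|_p=\av{|F|^p}^{1/p}$ and
$\|F\|=\|F\|_2$. Let $R(t)=\av{v(0)v(t)}$. Positive constants $c$ and $K$
may change from line to line. They depend on $S$, $\alpha$, the cell and
the force, but never on $\nu$.

\medskip\noindent
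{\bf Result A.} {\it There are $t_0,\nu_0>0$ such that the following holds
in every stationary state with $0<\nu\le\nu_0$. For $0<t\le t_0$ one has
$C(t)<C(-t)<0$ and
\begin{equation}
|Q(t)-1-2\Lambda t|\le Kt^{3/2},\qquad
\Lambda=\frac{S\av{v^2}}{|\av{uv}|}-\alpha+O(\nu^{1/2})\ \ge c ,
\label{A1}
\end{equation}
where $\Lambda=C'(0)/C(0)$. For all real $t$,
\begin{equation}
\Big|C(t)+S\int_0^\infty e^{-\alpha s}R(t-s)\,ds\Big|
\le K|\ln\nu|^{-1/2}. \label{A2}
\end{equation}
The integrated asymmetry has the lift-up sign on windows whose length
diverges with the Reynolds number:}
\begin{equation}
\int_0^T[C(-t)-C(t)]\,dt>0\qquad\text{for } 0<T\le c\,|\ln\nu|^{1/2}.
\label{A3}
\end{equation}

The proof starts with bounds on the accelerations that are uniform in
$\nu\le1$. Advection conserves the integral of every power of the
downstream vorticity $\omega$, so It\^o's formula gives the familiar
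balances
\[
2\alpha\av{\omega^2}+2\nu\av{|\nabla\omega|^2}=\eta,\qquad
4\alpha\av{\omega^4}+12\nu\av{\omega^2|\nabla\omega|^2}=6\eta\av{\omega^2}.
\]
Hence $\|\omega\|_4\le K$ and $\nu\|\Delta\vv\|\le K\nu^{1/2}$. The
Calder\'on--Zygmund and Poincar\'e inequalities give
$\|\nabla\vv\|_4+\|\vv\|_4\le K$, and therefore
$\|\nabla p\|\le\|\vv\cdot\nabla\vv\|\le K$. Along a path we thus have
\begin{equation}
dv=A\,dt+\sqrt\epsilon\,d\beta,\qquad
A=-\partial_yp+\nu\Delta v-\alpha v,\qquad \|A\|\le K. \label{dv}
\end{equation}
Since the variance of the force is the same at all points, $\beta$ is a
standard Brownian motion whose increments are independent of the past.

Advection and diffusion do not increase the $L^4$ norm, so
$\|u\|_4\le S\|v\|_4/\alpha\le K$. Now multiply (\ref{streak}) by
$-\Delta u$ and integrate over the cell. Two integrations by parts and
incompressibility give
\[
\int\Delta u\;v_j\partial_ju=-\int\partial_ku\,\partial_kv_j\,\partial_ju
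=\int u\,\partial_kv_j\,\partial_j\partial_ku .
\]
With $|\cdot|_p$ for the spatial norms and
$F=|u|_4|\nabla\vv|_4+S|v|_2$ we obtain
\[
\frac12\frac{d}{dt}|\nabla u|_2^2+\alpha|\nabla u|_2^2+\nu|\Delta u|_2^2
\le F|\Delta u|_2\le\frac\nu2|\Delta u|_2^2+\frac{F^2}{2\nu}.
\]
The stationary average yields $\nu\|\Delta u\|\le K$. The material
derivative $\dot u$ is therefore bounded too:
\begin{equation}
\dot u=-g+\nu\Delta u,\qquad g=Sv+\alpha u,\qquad \|\dot u\|\le K .
\label{du}
\end{equation}

By stationarity $C'(t)=\av{v(-t)\dot u(0)}$. Equation (\ref{dv}) gives
$\|v(-t)-v(0)\|\le K|t|^{1/2}$ for $|t|\le1$, so that
\begin{equation}
|C(t)-C(0)-tC'(0)|\le K|t|^{3/2}. \label{taylor}
\end{equation}
The slope and the energy balance of the streaks are
\begin{align}
C'(0)&=-S\av{v^2}-\alpha\av{uv}-\nu\av{\nabla u\cdot\nabla v},
\label{slope}\\
0&=S\av{uv}+\alpha\av{u^2}+\nu\av{|\nabla u|^2}. \label{energy}
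\end{align}
The first two terms in (\ref{slope}) have opposite signs. However, $-S$
times (\ref{slope}) plus $\alpha$ times (\ref{energy}) contains a complete
square:
\begin{equation}
-SC'(0)=\av{g^2}+\alpha\nu\av{|\nabla u|^2}+S\nu\av{\nabla u\cdot\nabla v}
\ \ge\ \av{g^2}-\frac{\nu S^2}{4\alpha}\av{|\nabla v|^2}. \label{key}
\end{equation}
The last term is at most $K\nu$. To bound $\av{g^2}$ from below, note that
$dg=(SA+\alpha\dot u)\,dt+S\sqrt\epsilon\,d\beta$. Stationarity of
$\av{g^2}$ then requires
\[
S^2\epsilon=-2\av{g\,(SA+\alpha\dot u)}\le K\|g\| .
\]
Thus $\|g\|\ge c$, and $-C'(0)\ge c$ for small $\nu$.

Stationarity of $\av{uv}$ gives $C'(0)=-\av{uA}$. It follows that
$|C'(0)|\le K$ and $\|u\|\ge c$, and (\ref{energy}) shows that
$-C(0)\ge c$. Since also $|C(0)|\le K$, we have $c\le\Lambda\le K$. The
viscous term in (\ref{slope}) equals $\nu\av{u\Delta v}=O(\nu^{1/2})$.
Together with (\ref{taylor}) this proves (\ref{A1}) and the signs, for a
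sufficiently small $t_0$.

For longer lags we compare $u$ with
\[
u_*(t)=-S\int_0^\infty e^{-\alpha s}v(t-s)\,ds ,
\]
a damped version of the particle displacement of Taylor (1921). We use the
logarithmic estimate of Crippa and De Lellis (2008), which was applied to
vanishing diffusivity by Bru\`e and Nguyen (2021) and Bonicatto et al
(2022). Fix the flow, and let $X_s$ be the particle path traced backwards
for a time $s$. Let $\tilde X_s$ be the backward path from the same point
with an added Brownian motion of diffusivity $\nu$. By the Feynman--Kac
formula, $u(0)$ is the Brownian average of
$-S\int_0^\infty e^{-\alpha s}v(\tilde X_s,-s)\,ds$. Both $X_s$ and
$\tilde X_s$ are uniformly distributed, whatever the realization of the
flow.

The Hardy--Littlewood maximal function $M$ of $|\nabla\vv|$ satisfies
\begin{equation}
|\vv(X)-\vv(\tilde X)|\le K|X-\tilde X|\,\big(M(X)+M(\tilde X)\big),
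\qquad \|M\|\le K\|\nabla\vv\| . \label{max}
\end{equation}
Let $\rho_s=|X_s-\tilde X_s|$, measured in the covering plane. By It\^o's
formula the drift of $\ln(1+\rho_s^2/\nu)$ is at most
$K(M(X_s)+M(\tilde X_s))+4$, so the mean of this logarithm is at most
$Ks$. The event $\rho_s>\nu^{1/4}$ therefore has probability at most
$Ks/|\ln\nu|$. On this event we use H\"older's inequality with
$\|v\|_4\le K$, and off it we use (\ref{max}). This gives
\[
\|v(\tilde X_s,-s)-v(X_s,-s)\|_{4/3}\le K(s/|\ln\nu|)^{1/2}+K\nu^{1/4}.
\]
Integration over $s$ yields $\|u-u_*\|_{4/3}\le K|\ln\nu|^{-1/2}$.
Another use of H\"older's inequality gives the same bound for
$|C(t)-C_*(t)|$, where $C_*(t)=\av{v(0)u_*(t)}$. This is (\ref{A2}).

To obtain (\ref{A3}), let $B(t)=\av{u_*(0)u_*(t)}$, which is even. From
$Sv=-\dot u_*-\alpha u_*$ we get $SC_*=B'-\alpha B$, and hence
\[
S\int_0^T[C_*(-t)-C_*(t)]\,dt=2B(0)-2B(T)=Y_T^2,\qquad
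Y_T=\|u_*(T)-u_*(0)\| .
\]
Take $T\ge\sigma>0$. The variable
$[u_*(T)-u_*(0)]-[u_*(T-\sigma)-u_*(-\sigma)]$ has norm at most $2Y_T$.
We correlate it with $\beta(T)-\beta(T-\sigma)$, which is independent of
everything up to time $T-\sigma$. Only $\int_{T-\sigma}^T\dot u_*\,dt$
contributes. By (\ref{dv}), $d\dot u_*$ is the sum of
$-S\sqrt\epsilon\,d\beta$ and a drift of norm at most $K$. Therefore
\[
2Y_T\sqrt\sigma\ge\tfrac12S\sqrt\epsilon\,\sigma^2-K\sigma^{5/2}.
\]
For a fixed small $\sigma\le t_0$ this shows that $Y_T\ge c$ for all
$T\ge\sigma$. Replacing $C_*$ by $C$ changes the integral by at most
$KT|\ln\nu|^{-1/2}$, which proves (\ref{A3}) for $T\ge\sigma$. For
$T<\sigma$ the integrand has already been shown to be positive. This
completes the proof of Result A.

The linear model is recovered from (\ref{A2}) when
$R\propto e^{-\alpha|t|}$, and then $\Lambda=\alpha$ in the inviscid
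limit. Result A needs no assumption on $R$, and the slope follows from
one-point statistics without a fitted decay rate.

\medskip
We now turn to correlations at fixed positions. An axisymmetric vortex
aligned with a uniform shear is an exact solution in which the profile is
wound into a spiral (Pearson and Abernathy 1984, Moore 1985). We let such
a vortex fluctuate. Put $\alpha=0$, let the perturbation vanish on the
cylinder $r^2=y^2+z^2=1$, and choose the unit of time so that $\nu=1$. For
an azimuthal force ${\bf f}=\xi(r,t)(-z,y)$ the fields
\[
\vv=\Omega(r,t)\,(-z,y),\qquad Sy+u=S\,{\rm Re}\,[(y+iz)G(r,t)]
\]
solve (\ref{cross}) and (\ref{streak}) if
\begin{equation}
\partial_t\Omega=D\Omega+\xi,\qquad \partial_tG+i\Omega G=DG,\qquad
D=\partial_r^2+\frac3r\,\partial_r , \label{circ}
\end{equation}
with $\Omega=0$ and $G=1$ at $r=1$.

The operator $D$ is the radial Laplacian in four dimensions, so we regard
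functions of $r$ as functions of a point ${\bf x}$ in the four-dimensional
unit ball. Let $P_s$ be the Dirichlet heat semigroup of this ball. Its
normalized lowest mode is $\phi\propto J_1(\sqrt\lambda\,r)/r>0$, where
$\sqrt\lambda$ is the first positive zero of $J_1$. We take $\xi$ smooth
in space, Gaussian and white in time. Its covariance operator $N\ne0$ is
assumed to have a nonnegative kernel and to commute with $P_s$. One
example is $N\propto P_{s_0}$, which drives all radial modes. Another
drives only $\phi$, and then
\begin{equation}
\Omega=a(t)\phi(r),\qquad \av{a(0)a(t)}=\Gamma^2e^{-\lambda|t|}. \label{ou}
\end{equation}
The amplitude $\Gamma$ is the Reynolds number of the vortex. From here on
$c$ and $K$ do not depend on $\Gamma$.

\medskip\noindent
{\bf Result B.} {\it For every such force, of any strength,
$C(t)<C(-t)<0$ for all $t>0$ at every interior point with $z\neq0$. In the
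case (\ref{ou}), with $C$ averaged over the cross-section, $Q$ is strictly
increasing and strictly concave for $t>0$, and
\begin{equation}
Q'(0)=2\lambda,\qquad 1<Q(t)<1+2\lambda t,\qquad Q(\infty)<\infty .
\label{B1}
\end{equation}
As $\Gamma\to0$, $Q(t)\to1+2\lambda t$. For large $\Gamma$,}
\begin{equation}
c\,\Gamma^{-2/3}\le Q(\infty)-1\le K\,\Gamma^{-2/3}. \label{B2}
\end{equation}

We combine the Feynman--Kac formula with a Gaussian average, as Avellaneda
and Majda (1990) did for random parallel flows. Let $Z_s$ be
four-dimensional Brownian motion with generator $\Delta$, started at
${\bf x}$. Let $\tau$ be its exit time from the ball and $E_{\bf x}$ its
expectation. The stationary solution of (\ref{circ}) is
\[
G=E_{\bf x}\,e^{-i\theta(t)},\qquad
\theta(t)=\int_0^\tau\Omega(Z_s,t-s)\,ds ,
\]
so that $Sy+u=S\,E_{\bf x}[y\cos\theta+z\sin\theta]$, while $v=-z\Omega$.
The covariance $R_\Omega({\bf x},{\bf x}',t)$ of $\Omega$ is the kernel of
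$\frac12\int_{|t|}^\infty P_{s/2}NP_{s/2}\,ds$. Inside the ball it is
positive and strictly decreasing in $|t|$.

For a fixed path, $\theta(t)$ is a centred Gaussian variable with variance
\[
W=\int_0^\tau\!\!\int_0^\tau R_\Omega(Z_s,Z_{s'},s-s')\,ds\,ds' .
\]
Joint Gaussianity gives $\av{\Omega\cos\theta}=0$ and
$\av{\Omega\sin\theta}=\av{\Omega\theta}e^{-W/2}$. Hence
\begin{equation}
C(t)=-Sz^2\,E_{\bf x}\Big[e^{-W/2}\int_0^\tau
R_\Omega({\bf x},Z_s,t-s)\,ds\Big]. \label{exact}
\end{equation}
The entire nonlinearity sits in the positive weight $e^{-W/2}$, which does
not depend on $t$. Since $|t-s|<t+s$ for $t,s>0$, the first claim follows.

In the case (\ref{ou}), the factor $z^2$ turns the integral over the
cross-section into one over the four-dimensional ball. Up to a positive
constant,
\begin{equation}
C(t)=-\Gamma^2\int_0^\infty h(s)\,e^{-\lambda s}e^{-\lambda|t-s|}\,ds,
\label{kernel}
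\end{equation}
where, with $(\cdot,\cdot)$ the $L^2$ product,
\[
h(s)=e^{\lambda s}(\phi,F_s),\qquad
F_s({\bf x})=E_{\bf x}\big[1_{s<\tau}\,\phi(Z_s)\,e^{-W/2}\big].
\]
Splitting (\ref{kernel}) at $s=t$ and writing
$H=\int_0^\infty h(s)e^{-2\lambda s}ds$, we find
\begin{equation}
\begin{aligned}
Q(t)&=\frac1H\Big[\int_0^th(s)\,ds+\int_0^\infty h(t+s)e^{-2\lambda s}ds\Big],\\
Q'(t)&=\frac{2\lambda}H\int_0^\infty h(t+s)e^{-2\lambda s}ds .
\end{aligned}\label{Qh}
\end{equation}
Monotonicity, concavity and (\ref{B1}) follow once $h>0$ is known to be
strictly decreasing and integrable. In that case
$Q(\infty)=H^{-1}\int_0^\infty h\,ds$. As $\Gamma\to0$, $h$ increases to
$1$ and (\ref{Qh}) reduces to (\ref{lin}).

The integrand of $W$ is positive. Deleting the initial piece $[0,\sigma]$
of a path thus strictly lowers $W$, and the Markov property gives
$F_{s+\sigma}<P_\sigma F_s$. Because $P_\sigma$ is symmetric and
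$P_\sigma\phi=e^{-\lambda\sigma}\phi$, this means $h(s+\sigma)<h(s)$.

For the same reason $W$ is at least the sum of the variances that belong
to disjoint time intervals. Let $W_1$ be the variance for $[0,1]$, and set
$L\psi({\bf x})=E_{\bf x}[1_{\tau>1}e^{-W_1/2}\psi(Z_1)]$. Then
$h(n)\le e^{\lambda n}\|L\|^n$, with the operator norm on $L^2$. The
kernel of $L$ is nonnegative and strictly smaller than that of $P_1$. So
$L$ is compact, its norm is attained on nonnegative unit functions
$\psi,\psi'$, and $\|L\|=(\psi,L\psi')<(\psi,P_1\psi')\le e^{-\lambda}$.
Hence $h$ decays exponentially.

It remains to prove (\ref{B2}). Put $\delta=\Gamma^{-1/3}$, so that
$\delta^2$ is the shear-diffusion time of Rhines and Young (1983). With
$\chi(s)=(\phi,F_s)$,
\begin{equation}
Q(\infty)-1=\frac{2\int_0^\infty\chi(s)\sinh(\lambda s)\,ds}
{\int_0^\infty\chi(s)e^{-\lambda s}\,ds}. \label{plateau}
\end{equation}
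We show that for small $\delta$ the numerator is of order $\delta^7$ and
the denominator of order $\delta^5$. Note that $\phi$ is comparable to the
wall distance $d=1-r$.

For the lower bounds, start in the layer $2\delta<d<3\delta$. By Brownian
scaling, with probability at least $c$ the path remains in
$\delta<d<4\delta$ until time $\delta^2$ and then exits before time
$2\delta^2$ without reaching $d=5\delta$. On such paths
$W\le K\Gamma^2\delta^6=K$. The volume of the layer and the two factors
$\phi$ give $\chi(s)\ge c\delta^3$ for $s\le\delta^2$, and both lower
bounds follow.

For the upper bounds, consider the event that the path stays within $d/2$
of its starting point until time $\delta^2$. On it, the interval
$[0,\delta^2]$ contributes at least $cd^2/\delta^2$ to $W$. The event
fails with probability at most $Ke^{-cd^2/\delta^2}$, so that
\begin{equation}
E_{\bf x}e^{-W/4}\le Ke^{-cd^2/\delta^2}. \label{e1}
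\end{equation}
If $d\ge\delta$, the event has probability at least $c$. If $d<\delta$,
the path exits before time $\delta^2$ with probability at least $c$.
Applying this to successive intervals gives
$E_{\bf x}[1_{\tau>n\delta^2}e^{-W/4}]\le(1-c)^n$. Summing over $n$, we
obtain for small $\delta$ and $k=0,1$
\begin{equation}
E_{\bf x}\big[\tau^{2k}e^{3\lambda\tau}e^{-W/4}\big]\le K\delta^{4k}.
\label{e2}
\end{equation}
Finally, $J=\int_0^\tau\phi(Z_s)\,ds$ satisfies
$\Gamma^2J^2\le e^{\lambda\tau}W$, so
$Je^{-W/4}\le K\delta^3e^{\lambda\tau/2}$. The Cauchy--Schwarz inequality
with (\ref{e1}) and (\ref{e2}) now gives
\begin{align*}
\int_0^\infty\chi(s)\,s^ke^{\lambda s}ds
&\le K\delta^3\int\phi\,
E_{\bf x}\big[\tau^ke^{3\lambda\tau/2}e^{-W/4}\big]\,d{\bf x}\\
&\le K\delta^{3+2k}\int\phi\,e^{-cd^2/\delta^2}d{\bf x}
\ \le\ K\delta^{5+2k}.
\end{align*}
The cases $k=1$ and $k=0$ bound the numerator and the denominator of
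(\ref{plateau}). This completes the proof of Result B.

\medskip
Circular symmetry and uniform shear can both be dropped if all scales are
damped at the single rate $\lambda$. Put $\nu=0$ and $\alpha=\lambda$. Take
a bounded cross-section, possibly periodic in $z$, and replace $Sy$ by any
smooth profile $U(y,z)$. Let ${\bf V}$ be any smooth steady Euler flow in
the cross-section that is tangent to the walls, for instance sinusoidal
rolls between free-slip plates. A white force proportional to ${\bf V}$
produces $\vv=a(t){\bf V}$ with $a$ as in (\ref{ou}). The streak obeys
\[
\partial_tu+a{\bf V}\cdot\nabla u+\lambda u=-aq,\qquad
q={\bf V}\cdot\nabla U,
\]
and we assume $q\not\equiv0$. Let $C(t)=\av{a(0)\,(q,u(t))}$. For $U=U(y)$
this is the fixed-point correlation integrated with the local shear as
weight. Let $\bar U$ be the average of $U$ along streamlines, that is, its
orthogonal projection onto the kernel of ${\bf V}\cdot\nabla$.

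\medskip\noindent
{\bf Result C.} {\it For every such profile and vortex, and every
$\Gamma>0$, $Q$ is strictly increasing and strictly concave for $t>0$ and
satisfies (\ref{B1}). Its plateau is}
\begin{equation}
Q(\infty)=\frac{\int(U-\bar U)^2\,dy\,dz}{\av{\int u^2\,dy\,dz}} .
\label{C1}
\end{equation}

Indeed, ${\bf V}\cdot\nabla$ generates a unitary group. The spectral
measure $\mu$ of $U-\bar U$ has no atom at zero, its total mass is the
numerator of (\ref{C1}), and
$(q,e^{-\theta{\bf V}\cdot\nabla}q)=\int\kappa^2\cos(\kappa\theta)\,d\mu(\kappa)$.
With $\theta_s=\int_{t-s}^ta\,dt'$ the stationary streak is
\[
u(t)=-\int_0^\infty e^{-\lambda s}a(t-s)\,
e^{-\theta_s{\bf V}\cdot\nabla}q\,ds .
\]
An integration by parts in $s$ gives
\[
(q,u(t))=-\lambda\int_0^\infty e^{-\lambda s}
\int\kappa\sin(\kappa\theta_s)\,d\mu\,ds .
\]
The variance $W(s)$ of $\theta_s$ has $W(0)=0$ and
$W'(s)=2\Gamma^2(1-e^{-\lambda s})/\lambda$. The Gaussian average leads
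exactly to (\ref{kernel}), with
\[
h(s)=\lambda\int_0^\infty e^{-\lambda s'}\Phi(s+s')\,ds',\qquad
\Phi(s)=\int\kappa^2e^{-\kappa^2W(s)/2}\,d\mu .
\]
Both functions are positive and strictly decreasing. Moreover,
\[
\Gamma^2\int_0^\infty h\,ds
=\Gamma^2\int_0^\infty(1-e^{-\lambda s})\Phi\,ds
=\frac\lambda2\int_0^\infty W'\Phi\,ds=\lambda\int d\mu .
\]
The energy balance of the streak reads
$\Gamma^2H=-C(0)=\lambda\av{(u,u)}$. Result C now follows from (\ref{Qh}).
By (\ref{C1}), $1/Q(\infty)$ is the streak energy as a fraction of the
value it would have after complete mixing along the streamlines.

\medskip
In summary, the lift-up asymmetry does not depend on linearization. In
stirred flows with friction, its sign and its linear onset persist along
particle paths at arbitrarily large Reynolds number. For a single vortex
mode, the straight line (\ref{lin}) is the tangent at the origin to a
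concave curve that saturates. For the circular vortex the plateau
approaches one as $\Gamma^{-2/3}$, so a weak asymmetry can be the mark of a
strong vortex.

All three results concern flows without downstream variation, and we make
no claim about their stability to $x$-dependent disturbances. In
homogeneous turbulence with such variation, the identity in (\ref{key})
gains the term $\av{g\,\partial_xp}$, which we cannot control. Some
restriction is to be expected, since the Eulerian asymmetry measured by
Jachens et al (2006) changes sign away from the wall.

\bigskip
\noindent{\bf References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\small
\item Avellaneda, M. and Majda, A.J. (1990). Commun. Math. Phys. 131, 381.
\item Bonicatto, P., Ciampa, G. and Crippa, G. (2022). On the
advection-diffusion equation with rough coefficients: weak solutions and
vanishing viscosity. arXiv:2107.03659.
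\item Bru\`e, E. and Nguyen, Q.-H. (2021). Advection diffusion equations
with Sobolev velocity field. arXiv:2003.08198.
\item Crippa, G. and De Lellis, C. (2008). J. Reine Angew. Math. 616, 15.
\item Eckhardt, B., Jachens, A. and Schumacher, J. (2003). Asymmetric time
correlations in turbulent shear flows. arXiv:nlin/0306054.
\item Eckhardt, B. and Pandit, R. (2003). Eur. Phys. J. B 33, 373.
\item Hamilton, J.M., Kim, J. and Waleffe, F. (1995). J. Fluid Mech. 287, 317.
\item Jachens, A., Schumacher, J., Eckhardt, B., Knobloch, K. and
Fernholz, H.H. (2006). Asymmetry of temporal cross-correlations in
turbulent shear flows. arXiv:nlin/0509052.
\item Kuksin, S. and Shirikyan, A. (2012). Mathematics of Two-Dimensional
Turbulence. Cambridge University Press.
\item Landahl, M. (1980). J. Fluid Mech. 98, 243.
\item Moore, D.W. (1985). Proc. R. Soc. Lond. A 399, 367.
\item Pearson, C.F. and Abernathy, F.H. (1984). J. Fluid Mech. 146, 271.
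\item Pope, S.B. (2002). Phys. Fluids 14, 1696.
\item Rhines, P.B. and Young, W.R. (1983). J. Fluid Mech. 133, 133.
\item Taylor, G.I. (1921). Proc. London Math. Soc. 20, 196.
\item Waleffe, F. (1997). Phys. Fluids 9, 883.
\item Wang, L., Meng, Z. and He, G. (2026). Mean shear shapes space--time
correlations in homogeneous shear turbulence. arXiv:2612.32222.
\end{list}

\end{document}
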